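\documentclass[11pt]{amsart}
\usepackage[textheight=574pt, textwidth=445pt, centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=false]{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\RR{\mathcal{R}}
\newcommand\ssm{\smallsetminus}
\newcommand\inr{\operatorname{int}}
\newcommand\Img{\operatorname{Im}}
\newcommand\KHM{\underline{\mathbf{KHM}}}
\newcommand\HM{\check{\mathit{HM}}_{\bullet}}
\newcommand\kinvt{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Lagrangian concordance and the Liouville flow]{Lagrangian concordance in monopole knot homology via the Liouville flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

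\begin{document}

\begin{abstract}
We give a short proof of Baldwin and Sivek's theorem that their Legendrian invariant in monopole knot homology is functorial under Lagrangian concordance. We add an exact form to the Liouville form so that the concordance becomes a union of Liouville trajectories. The Liouville flow then supplies a neighborhood of the concordance, a contactomorphism between its ends, and the primitive on the cobordism of closures. This replaces the Lagrangian neighborhood theorem, the patching of primitives, and the boundary correction in the original proof. The argument applies to concordances in any exact symplectic cobordism.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A central problem about Legendrian knots is to decide when two of them are joined by a Lagrangian concordance, a relation introduced by Chantraine \cite{chantraine}. The classical invariants of the two knots must agree, and finer obstructions come from invariants which behave functorially under concordance. One of these is the class
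\[\kinvt(K)\in\KHM(-Y,K,p)\]
which Baldwin and Sivek \cite{bsLeg} assign to a based, oriented Legendrian knot $(K,p)$ in a closed contact 3-manifold $(Y,\xi)$. It lies in their refinement \cite{bsNat} of Kronheimer and Mrowka's monopole knot homology \cite{km4}, with coefficients in the Novikov ring over $\Z$.

In this paper, we give a simpler proof of the functoriality of $\kinvt$. Below, we state the result, outline the argument, and compare it with earlier work.

\subsection{Functoriality under Lagrangian concordance}
The theorem in question is the following.

\begin{theorem}[{\cite[Theorem 1.2]{bsLeg}}]
\label{thm:bs}
If there is a Lagrangian concordance from $(K_-,p_-)$ to $(K_+,p_+)$ in the symplectization of $(Y,\xi)$, then some morphism
\[\KHM(-Y,K_+,p_+)\to\KHM(-Y,K_-,p_-)\]
carries $\kinvt(K_+)$ to $\kinvt(K_-)$.
\end{theorem}

Our argument never uses the product structure of the symplectization, so we prove the theorem in the more general form below (see Definition \ref{def:concordance}).

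\begin{theorem}
\label{thm:main}
Suppose there is a Lagrangian concordance from $(K_-,p_-)$ to $(K_+,p_+)$ in an exact symplectic cobordism from $(Y_-,\xi_-)$ to $(Y_+,\xi_+)$. Then some morphism
\[\KHM(-Y_+,K_+,p_+)\to\KHM(-Y_-,K_-,p_-)\]
carries $\kinvt(K_+)$ to $\kinvt(K_-)$.
\end{theorem}

The class $\kinvt(K)$ is the contact invariant of a closed manifold, called a \emph{contact closure}, which is obtained from $Y$ by replacing a neighborhood $N$ of $K$ with a contact manifold $P$. The contact invariants of closed manifolds are natural under exact symplectic cobordisms, by work of Hutchings and Taubes \cite{ht}. The task is therefore to build an exact cobordism between closures for $K_-$ and $K_+$, by cutting out the concordance $L$ and inserting a piece of the symplectization of $P$. This plan comes from Sivek's work on an earlier invariant \cite{sivek} and from \cite{bsLeg}, and we follow it. What we simplify is the construction of the cobordism.

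In \cite{bsLeg}, the construction has three parts. First, an exact version of Weinstein's theorem identifies a neighborhood of $L$ with a neighborhood of a trivial cylinder, in a way that must respect both ends. Second, this identification does not preserve Liouville forms, so the primitives on the two glued pieces are interpolated. Third, the interpolated primitive need not be a contact form on the positive boundary, and this is repaired by attaching a collar provided by a result of Eliashberg \cite[Proposition 3.1]{eliashberg}.

We instead change the Liouville form before cutting, so that its trajectories run along $L$ from $K_-$ to $K_+$. This amounts to finding a function with prescribed first derivatives along $L$, which takes only a partition of unity. The trajectories which start in a small neighborhood $N$ of $K_-$ then sweep out a tube on which the Liouville form is \emph{equal} to $e^s\alpha$, for a contact form $\alpha$ on $N$. Exchanging $N$ for $P$ in this tube gives an exact cobordism at once, and none of the three parts above is needed. Apart from the definition of $\kinvt$, our only input from Floer theory is the naturality theorem for closed manifolds (Theorem \ref{thm:ht}), in the same form as in \cite{bsLeg}.

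\subsection{Related work}
As far as we know, the argument in \cite{bsLeg} is the only previous proof of Theorem \ref{thm:bs}. Baldwin and Sivek later used the theorem to deduce an analogue for the LOSS invariant in knot Floer homology \cite{bsEquiv}. Echeverria \cite{echeverria} proved that the contact invariant with $\Z/2\Z$ coefficients is natural under strong symplectic cobordisms. This relaxes the need for a global primitive over those coefficients, but does not provide the cobordism. There are also proofs within Heegaard Floer theory for special classes of Lagrangians. Baldwin, Lidman, and Wong \cite{blw} treat decomposable cobordisms, and Golla and Juh\'asz \cite{gj} treat regular concordances in Weinstein cobordisms.

The idea of making a Liouville field tangent to a Lagrangian is not ours. It underlies the notion of a regular Lagrangian, due to Eliashberg, Ganatra, and Lazarev \cite{egl}, on which \cite{gj} relies. Regularity also asks that the field be gradient-like, and there are concordances for which this is impossible \cite{drg}. We need no such condition. Our Lemma \ref{lem:tangent} is a version of the standard fact that every vector field on the zero section of a cotangent bundle extends to a Liouville field. It is also standard that Liouville trajectories induce contactomorphisms between transverse hypersurfaces. See \cite[Chapters 11 and 12]{ce} for both facts. Our contribution is the observation that they suffice to prove Theorem \ref{thm:bs}.

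\subsection{Organization}
In Section \ref{sec:prelims}, we recall exact cobordisms, the contact invariant, and the definition of $\kinvt$. In Section \ref{sec:proof}, we construct the cobordism and prove Theorems \ref{thm:bs} and \ref{thm:main}. In Section \ref{sec:examples}, we give two examples involving contact surgery.

\section{Preliminaries}
\label{sec:prelims}

In this section, we fix conventions and recall the definitions behind Theorem \ref{thm:main}. Closed 3-manifolds are connected, contact structures are positive and cooriented, and contact maps preserve coorientations. We write $S^1=\R/2\pi\Z$, and $\RR$ denotes the Novikov ring over $\Z$.

\subsection{Exact cobordisms and Lagrangian concordances}
\label{ssec:cobordisms}
An \emph{exact symplectic cobordism} from $(Y_-,\xi_-)$ to $(Y_+,\xi_+)$ is a compact 4-manifold $W$ with a 1-form $\lambda$ such that $\omega=d\lambda$ is symplectic, $\partial W=Y_+\sqcup -Y_-$, and $\lambda$ restricts to contact forms for $\xi_\pm$. The \emph{Liouville field} $Z$ of $\lambda$ is defined by $\iota_Z\omega=\lambda$. It points inward along $Y_-$ and outward along $Y_+$. Moreover, $\lambda(Z)=0$, and the time-$s$ flow of $Z$ pulls $\lambda$ back to $e^s\lambda$.

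\begin{definition}
\label{def:concordance}
Let $K_\pm\subset Y_\pm$ be oriented Legendrian knots. A \emph{Lagrangian concordance} from $K_-$ to $K_+$ in $(W,\lambda)$ is a Lagrangian embedding
\[L:S^1\times[a,b]\to W,\qquad L^{-1}(\partial W)=S^1\times\{a,b\},\]
such that $L(\cdot,a)$ parametrizes $K_-$, $L(\cdot,b)$ parametrizes $K_+$, and $\partial L/\partial t=Z$ whenever the second coordinate $t$ is close to $a$ or $b$. We also write $L$ for the image.
\end{definition}

Given basepoints $p_\pm\in K_\pm$, we may and will assume that $L(0,a)=p_-$ and $L(0,b)=p_+$. To arrange this, replace $L(\theta,t)$ by $L(\theta+\rho(t),t)$ for a suitable function $\rho$ which is constant near $a$ and near $b$.

A concordance in the sense of Theorem \ref{thm:bs} is a Lagrangian embedding of $S^1\times\R$ in the symplectization $(Y\times\R,d(e^t\alpha))$ with $L(\theta,t)=(\gamma_\pm(\theta),t)$ for $\pm t\gg0$, where $\gamma_\pm$ parametrizes $K_\pm$. For large $T$, its restriction to $S^1\times[-T,T]$ is a concordance in $(Y\times[-T,T],e^t\alpha)$ as defined above. Theorem \ref{thm:bs} is thus a special case of Theorem \ref{thm:main}.

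\subsection{The contact invariant of a closed manifold}
An oriented curve $\eta$ in a closed contact 3-manifold $(Y,\xi)$ determines a local system with fiber $\RR$. There is a corresponding contact class in monopole Floer homology \cite{km,kmos},
\[\psi(Y,\xi)\in\HM(-Y;\Gamma_{-\eta}).\]
We will use the following property of this class.

\begin{theorem}[{\cite{ht}; see \cite[Theorem 2.22 and Remark 2.24]{bsSHM}}]
\label{thm:ht}
Let $X$ be an exact symplectic cobordism from $(Y_-,\xi_-)$ to $(Y_+,\xi_+)$, and let $\nu\subset X$ be a cobordism between oriented curves $\eta_\pm\subset Y_\pm$. Then the map
\[\HM(-Y_+;\Gamma_{-\eta_+})\to\HM(-Y_-;\Gamma_{-\eta_-})\]
induced by $(X,\nu)$ takes $\psi(Y_+,\xi_+)$ to a unit multiple of $\psi(Y_-,\xi_-)$.
\end{theorem}

Hutchings and Taubes state their result over $\Z/2\Z$. The version with local coefficients over $\RR$ is the one recorded in \cite{bsSHM}, where it is already used to define the sutured contact invariant, and hence $\kinvt$.

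\subsection{The Legendrian invariant}
\label{ssec:leg}
Monopole knot homology $\KHM(-Y,K,p)$ is a \emph{projectively transitive system} \cite{bsNat}. This is a family of $\RR$-modules with an isomorphism between any two of them, where the isomorphisms are defined, and closed under composition, up to units. By composing with these isomorphisms, an element of one module determines an element of the system. Likewise, a homomorphism from a module of one system to a module of another determines a morphism of systems.

A \emph{standard neighborhood} of $(K,p)$ is the image of a contact embedding of
\[\big(S^1\times D^2,\ \ker(\sin\theta\,dx+\cos\theta\,dy)\big)\]
which takes the oriented core to $K$ and the origin to $p$. Such neighborhoods may be taken arbitrarily small. Fix a standard neighborhood $N$, and a second embedding $\varphi$ of this kind with $\Img\varphi\subset\inr N$. The class $\kinvt(K)$ is constructed as follows; see \cite[Sections 2.4 and 3.1]{bsLeg} and \cite[Section 3]{bsSHM}.
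\begin{enumerate}
\item Remove the interior of $\Img\varphi$. Following Stipsicz and V\'ertesi \cite{sv}, attach a bypass along a certain arc, specified in the coordinates given by $\varphi$. This yields a contact structure $\xi_{K,\varphi}$ on $Y\ssm\inr(\Img\varphi)$ which equals $\xi$ outside a compact subset of $\inr N$. The boundary is convex, with two meridional dividing curves.
\item Perturb this structure near the dividing curves, glue $F\times[-1,1]$ to a neighborhood of these curves in the boundary, and round corners. Here $F$ is a connected surface with two boundary components, and $F\times[-1,1]$ carries a certain $[-1,1]$-invariant contact structure. The new boundary consists of two convex surfaces of genus $g=g(F)+1$.
\item Join these surfaces by a product $R\times[-1,1]$ with a $[-1,1]$-invariant contact structure. The negative region of $R=R\times\{0\}$ is an annulus. Choose an oriented curve $\eta\subset R$ dual to its core.
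\end{enumerate}
The outcome is a closed contact manifold $(\bar Y,\bar\xi)$ containing $\eta\subset R$. The $\mathrm{Spin}^c$ structures whose first Chern class evaluates to $2g-2$ on $-R$ cut out a direct summand
\[\HM(-\bar Y|{-}R;\Gamma_{-\eta})\subset\HM(-\bar Y;\Gamma_{-\eta}).\]
This summand is one of the modules of $\KHM(-Y,K,p)$, and it contains $\psi(\bar Y,\bar\xi)$. By definition, $\kinvt(K)$ is the element determined by $\psi(\bar Y,\bar\xi)$, for any choices as above in which $g$ exceeds a bound depending only on the outcome of step (1). We then say that $(\bar Y,\bar\xi,R,\eta)$ is a \emph{closure representing} $\kinvt(K)$.

The only feature of this recipe that matters for us is that it takes place within $N$. We record this using the following terminology.

\begin{definition}
A \emph{patch} for $N$ is a compact contact 3-manifold $P$, together with a contactomorphism from a collar of $\partial P$ to a collar of $\partial N$ in $N$. It determines a closed contact manifold
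\[Y(N,P):=(Y\ssm\inr N)\cup P.\]
If $h:N\to Y'$ is a contact embedding, we regard $P$ as a patch for $h(N)$ by composing with $h$.
\end{definition}

\begin{lemma}
\label{lem:local}
Suppose $N$ is a standard neighborhood of $(K,p)\subset Y$, and $h:N\to Y'$ is a contact embedding which takes $(K,p)$ to $(K',p')$, preserving the orientations of the knots. Then there is a patch $P$ for $N$, containing a surface $R$ and a curve $\eta\subset R$, such that $Y(N,P)$ and $Y'(h(N),P)$, with this $R$ and $\eta$, are closures representing $\kinvt(K)$ and $\kinvt(K')$.
\end{lemma}

\begin{proof}
Perform step (1) for $K$ inside $N$, and transport it by $h$. This is step (1) for $K'$, with respect to $h(N)$ and $h\circ\varphi$. Now $h$ identifies the parts of the two contact complements which lie in $N$ and $h(N)$. Steps (2) and (3) involve only a thin collar of the boundary torus, so we may make the same choices for both complements, with $g$ above both bounds. Let $P$ be the manifold into which these steps turn $N$.
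\end{proof}

\section{A cobordism built from Liouville trajectories}
\label{sec:proof}

In this section, we prove Theorem \ref{thm:main}. Fix a Lagrangian concordance $L$ from $(K_-,p_-)$ to $(K_+,p_+)$ in an exact symplectic cobordism $(W,\lambda_0)$ from $(Y_-,\xi_-)$ to $(Y_+,\xi_+)$, and let $\omega=d\lambda_0$. The theorem will follow from the geometric statement below.

\begin{proposition}
\label{prop:cobordism}
There are a standard neighborhood $N$ of $(K_-,p_-)$ and a contact embedding $h:N\to Y_+$, taking $(K_-,p_-)$ to $(K_+,p_+)$ as based, oriented knots, with the following property. For every patch $P$ for $N$, there is an exact symplectic cobordism $X$ from $Y_-(N,P)$ to $Y_+(h(N),P)$, in which the two copies of any curve in $P$ cobound an annulus.
\end{proposition}

We will obtain both $h$ and $X$ by flowing along the Liouville field given by the next lemma.

\begin{lemma}
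\label{lem:tangent}
There is a primitive $\lambda$ of $\omega$, equal to $\lambda_0$ near $\partial W$, whose Liouville field equals $V:=\partial L/\partial t$ at every point of $L$.
\end{lemma}

\begin{proof}
Consider the section
\[\beta=\iota_V\omega-\lambda_0\]
of $T^*W$ along $L$. It vanishes near $\partial L$, where $V$ is the Liouville field of $\lambda_0$. Since $L$ is Lagrangian and $V$ is tangent to it, $\beta$ restricts on $TL$ to the closed form $-\lambda_0|_L$. A closed 1-form on an annulus which vanishes near the boundary is exact. Hence $\beta|_{TL}=df$ for a function $f:L\to\R$, and $f$ takes constant values $c_\pm$ near $K_\pm$.

We seek a function $H:W\to\R$, locally constant near $\partial W$, such that
\begin{equation}
\label{eqn:jet}
H(q)=f(q)\quad\text{and}\quad dH_q=\beta_q\qquad\text{for all }q\in L.
\end{equation}
These conditions can be solved locally. On a thin collar of $Y_\pm$, take the constant $c_\pm$. On $\inr W\ssm L$, take $0$. In an interior chart $(u,v)\in\R^2\times\R^2$ with $L=\{v=0\}$, take
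\[f(u)+v_1\,\beta_u(\partial_{v_1})+v_2\,\beta_u(\partial_{v_2}).\]
Cover $W$ by finitely many such sets, with local solutions $H_i$ and a subordinate partition of unity $\rho_i$, and put $H=\sum\rho_iH_i$. Along $L$ we have $H=f$ and
\[dH=\Big(\sum\rho_i\Big)\beta+f\,d\Big(\sum\rho_i\Big)=\beta,\]
so \eqref{eqn:jet} holds. Only the two collars meet $\partial W$, so $H=c_\pm$ near $Y_\pm$.

Now $\lambda=\lambda_0+dH$ agrees with $\lambda_0$ near $\partial W$, and equals $\lambda_0+\beta=\iota_V\omega$ along $L$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cobordism}]
Take $\lambda$ as in Lemma \ref{lem:tangent}. Let $Z$ be its Liouville field, and let $\alpha=\lambda|_{Y_-}$. The curves $t\mapsto L(\theta,t)$ are trajectories of $Z$, so every trajectory starting on $K_-$ reaches $Y_+$. Since $Z$ is transverse to $\partial W$, the same is true for every starting point $x$ in a small standard neighborhood $N$ of $(K_-,p_-)$, and the arrival time $\tau(x)>0$ is a smooth function of $x$.

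The flow of $Z$ therefore defines a map
\[\Phi:N^\tau:=\{(x,s)\in N\times\R\mid 0\le s\le\tau(x)\}\to W.\]
This is an embedding, because $Z$ is transverse to $Y_-$ and no trajectory meets $Y_-$ twice. As $\lambda(Z)=0$ and the flow scales $\lambda$ by $e^s$, we have
\begin{equation}
\label{eqn:tube}
\Phi^*\lambda=e^s\alpha.
\end{equation}
In particular, the embedding $h:N\to Y_+$ given by $h(x)=\Phi(x,\tau(x))$ satisfies $h^*\lambda=e^\tau\alpha$, so it is a contact embedding. It sends $L(\theta,a)$ to $L(\theta,b)$, and hence takes $(K_-,p_-)$ to $(K_+,p_+)$ preserving orientations.

Now let $P$ be a patch for $N$. Choose a contact form $\alpha_P$ for $P$ and a positive function $\sigma$ on $P$ which agree with $\alpha$ and $\tau$ near $\partial P=\partial N$. Equip
\[P^\sigma:=\{(x,s)\in P\times\R\mid 0\le s\le\sigma(x)\}\]
with the form $e^s\alpha_P$. Near the side $\{x\in\partial P\}$, this manifold and its 1-form are identical to $(N^\tau,e^s\alpha)$. So, by \eqref{eqn:tube}, we may cut $\Phi(N^\tau)$ out of $W$ and put $P^\sigma$ in its place. We obtain a compact 4-manifold $X$ on which $\lambda$ and $e^s\alpha_P$ fit together into a smooth primitive of a symplectic form.

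On $P^\sigma$ the Liouville field is $\partial_s$. It points inward along $\{s=0\}$ and outward along $\{s=\sigma(x)\}$, where the primitive restricts to $\alpha_P$ and $e^\sigma\alpha_P$, respectively. The first of these copies of $P$ is attached to $Y_-\ssm\inr N$ by $x\mapsto x$, and the second is attached to $Y_+\ssm\inr h(N)$ by $x\mapsto h(x)$. Thus $X$ is an exact symplectic cobordism from $Y_-(N,P)$ to $Y_+(h(N),P)$. The two copies of a curve $\eta\subset P$ cobound the annulus $\{(x,s)\in P^\sigma\mid x\in\eta\}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:bs} and \ref{thm:main}]
Take $N$ and $h$ from Proposition \ref{prop:cobordism}, and then take $\eta\subset R\subset P$ from Lemma \ref{lem:local}, so that
\[\bar Y_-=Y_-(N,P)\quad\text{and}\quad\bar Y_+=Y_+(h(N),P)\]
are closures representing $\kinvt(K_-)$ and $\kinvt(K_+)$. The proposition gives an exact symplectic cobordism $X$ from $\bar Y_-$ to $\bar Y_+$, and an annulus $\nu\subset X$ joining the two copies of $\eta$. Consider the composition
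\[\HM(-\bar Y_+|{-}R;\Gamma_{-\eta})\hookrightarrow\HM(-\bar Y_+;\Gamma_{-\eta})\to\HM(-\bar Y_-;\Gamma_{-\eta})\twoheadrightarrow\HM(-\bar Y_-|{-}R;\Gamma_{-\eta})\]
of the inclusion, the map induced by $(X,\nu)$, and the projection. The contact classes of $\bar Y_+$ and $\bar Y_-$ lie in the first and last modules. By Theorem \ref{thm:ht}, the composition sends the former to a unit multiple of the latter. It therefore determines a morphism
\[\KHM(-Y_+,K_+,p_+)\to\KHM(-Y_-,K_-,p_-)\]
which carries $\kinvt(K_+)$ to $\kinvt(K_-)$. This proves Theorem \ref{thm:main}, and Theorem \ref{thm:bs} is the special case noted in Subsection \ref{ssec:cobordisms}.
\end{proof}

\begin{remark}
Like \cite{bsLeg}, we make no claim that this morphism is independent of the choices in its construction.
\end{remark}

\section{Examples}
\label{sec:examples}

We close with two examples. The first uses the extra generality of Theorem \ref{thm:main}, and the second uses the freedom to choose the patch in Proposition \ref{prop:cobordism}.

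\begin{example}
Suppose $(Y_+,\xi_+)$ is obtained from $(Y_-,\xi_-)$ by Legendrian surgery on a knot disjoint from $K_-$, and let $K_+$ be the image of $K_-$. The corresponding Weinstein handle cobordism contains the cylinder over $K_-$ as a Lagrangian concordance. Theorem \ref{thm:main} therefore gives a morphism carrying $\kinvt(K_+)$ to $\kinvt(K_-)$. Since Legendrian surgery is inverse to contact $(+1)$-surgery, this recovers the behavior of $\kinvt$ under the latter, which is a separate result in \cite[Section 3.3]{bsLeg}.
\end{example}

\begin{example}
Contact $(+1)$-surgery on a Legendrian knot replaces a standard neighborhood by a patch which depends only on that neighborhood. So if $K_-$ is Lagrangian concordant to $K_+$, then Proposition \ref{prop:cobordism} gives an exact symplectic cobordism from the result of this surgery on $K_-$ to the result on $K_+$. By Theorem \ref{thm:ht}, if the first of these manifolds has nonzero contact class, then so does the second. The same holds for contact $(-1)$-surgery.
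\end{example}

\end{document}
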